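\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\textup H}}
\newcommand{\ba}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The Bugeaud--Durand formula for continued fractions]{The Bugeaud--Durand formula for continued fractions with missing digits}
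\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bugeaud and Durand predicted that the Jarn\'ik--Besicovitch theorem on a Cantor set has two phases, governed by the rationals near the set and by the rationals in it. We prove a formula of this kind at every exponent, for Cantor sets obtained by deleting large digits from the continued fraction with numerator $2$. For any finite set of deleted digits we prove the predicted upper bound and find the growth exponent of the rationals at every distance from the set. The main tool is a $p$-adic non-concentration theorem, proved by entropy methods.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diophantine approximation with missing digits}

Let $p$ be a prime. Iterating $x\mapsto p/x-\lfloor p/x\rfloor$ expands each $x\in(0,1]$ as a \emph{$p$-continued fraction}
\[
x=\cfrac{p}{a_1+\cfrac{p}{a_2+\cdots}}\,,\qquad a_i\geq p,
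\]
which terminates exactly when $x$ is rational, see \cite{AW11}. Let $\cA$ be obtained by deleting a finite non-empty set from $\{p,p+1,\dots\}$. Let $F$ be the closure of the set of irrationals with all digits in $\cA$, and put $s=\dimH F$. Writing $q(x)$ for the denominator of a rational $x$, we study
\[
F_t=\{\xi\in F\setminus\QQ:\ |\xi-x|\leq q(x)^{-t}\text{ for infinitely many }x\in\QQ\}\qquad(t\geq2).
\]
The rationals near $F$ and in $F$ are measured by
\[
N(Q,\delta)=\#\{x\in\QQ\cap[0,1]:q(x)\leq Q,\ d(x,F)\leq\delta\},\qquad
\alpha=\limsup_{Q\to\infty}\frac{\log N(Q,0)}{\log Q}.
\]

If no digits were deleted, the Jarn\'ik--Besicovitch theorem would give $\dimH F_t=2/t$. The search for a fractal version goes back to Mahler \cite{M84}. Fraser, Koivusalo and Ram\'irez \cite{FKR21} proved general bounds when the rationals are replaced by well-spread points of the fractal, and asked when the dimension is a constant divided by $t$. For the true rationals a different shape is expected. Bugeaud and Durand \cite{BD16} conjectured that on the middle third Cantor set
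\begin{equation}\label{BD}
\dimH F_t=\max\Big\{s+\frac2t-1,\ \frac\alpha t\Big\}\qquad\text{for all }t\geq2,
\end{equation}
with $\alpha$ equal to $s$. The first term is what randomly placed rationals would give, and the second comes from the rationals in the set. They cross at
\[
t_*=\frac{2-\alpha}{1-s}.
\]

For missing digit sets in an integer base, the lower bound $s/t$ is due to Levesley, Salp and Velani \cite{LSV07}. Yu \cite{Y21} obtained the first term for thick sets and $t$ near $2$, see also \cite{CVY24}. After the Khintchine theorem of B\'enard, He and Zhang \cite{BHZ24}, the work of Chen \cite{C25} and He and Liao \cite{HL26a,HL26b} established the first term for all self-similar sets with the open set condition, again for $t$ near $2$. None of these results reaches the transition. All exponents are understood for limit sets of subgroups of $\mathrm{PSL}_2(\ZZ)$ \cite{S95,HV98}, but there the very good approximants lie in the set and the first term never appears.

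Our main result, Theorem \ref{main}, is that \emph{\eqref{BD} holds, with $2<t_*<\infty$, when $p=2$ and the deleted digits are sufficiently large}. To our knowledge these are the first dynamically defined Cantor sets in the line for which both phases are determined. Most of the proof applies whenever
\begin{equation}\label{hyp}
a^{2s}>p^{1+s}\qquad\text{for every }a\in\cA\text{ not divisible by }p,
\end{equation}
which we assume throughout. Since $s>1/2$, this is automatic for $p=2$. Under \eqref{hyp} alone we prove the upper bound in \eqref{BD} for all $t$ (Theorem \ref{upper}), equality for large $t$ (Proposition \ref{large}), and the counting formula
\begin{equation}\label{count}
\limsup_{Q\to\infty}\frac{\log N(Q,Q^{-t})}{\log Q}=\max\{2-t(1-s),\ \alpha\}\qquad\text{for all }t\geq2
\end{equation}
(Theorem \ref{sharp}).

The idea is that a rational very close to $F$ arises from an ordinary one by prepending digits which cause many factors of $p$ to cancel. So we must count the words with much cancellation at a \emph{given} $p$-adic point. In Section \ref{sec:padic} we show that at no point is this count much larger than its average. Section \ref{sec:main} uses this both for upper bounds and to control a random construction which gives lower bounds. The analogue of \eqref{hyp} fails in an integer base, and we do not settle the conjecture for the middle third Cantor set.

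\subsection{Cylinders, balls and denominators}\label{sec:prelim}

Write $\phi_a(x)=p/(a+x)$. Words have letters in $\cA$ unless we say otherwise. For $w=a_1\cdots a_n$ put $\phi_w=\phi_{a_1}\circ\dots\circ\phi_{a_n}$, $I_w=\phi_w([0,1])$ and $r_w=|\phi_w'(0)|$. The bottom row $(q_{n-1},q_n)$ of the matrix of $\phi_w$ has $q_n\geq pq_{n-1}$, so
\[
r_w/4\leq|\phi_w'|\leq r_w\text{ on }[0,1],\qquad r_vr_w/4\leq r_{vw}\leq r_vr_w,\qquad r_a=p/a^2\leq1/p.
\]
Distinct words give distinct maps. The rationals in $F$ are the points $\phi_w(0)$, each arising from at most two words, and $q(y)\leq q(\phi_wy)$ for rational $y\in[0,1]$.

By \cite[Theorem 3.15]{MU96}, $s=\inf\{\sigma:\sum_wr_w^\sigma<\infty\}$. We have $s>1/2$ because $\sum_ar_a^\sigma\to\infty$ as $\sigma\downarrow1/2$, and $s<1$ because the total length of the cylinders decays exponentially. If $r_w>\delta$, the cylinders $I_{wa}$ with $r_{wa}\leq\delta$ are covered by $O((r_w/\delta)^{1/2})$ closed intervals of length $\delta$. Summing over $w$ shows that
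\begin{equation}\label{box}
F\text{ is covered by }O_\eps(\delta^{-s-\eps})\text{ intervals of length }\delta.
\end{equation}
In particular $\alpha\leq2s$ and $t_*\geq2$.

The fibres of the reduction $\mathbf P^1(\QQ_p)\to\mathbf P^1(\ZZ/p^k)$ are the \emph{balls of level $k$}, and $[y]_k$ is the one containing $y$. Joining each ball to its maximal proper sub-balls gives a tree. Let $G=\mathrm{PGL}_2(\ZZ[1/p])$ and $\Gamma=\mathrm{PGL}_2(\ZZ)$. Represent $g\in G$ by a primitive integer matrix, with determinant $\pm p^{\ell(g)}$. Its kernel modulo $p^{\ell(g)}$ is a ball $B(g)$ of level $\ell(g)$. The following standard facts come from the Hermite normal form, see \cite[Chapter II]{S80}.

\begin{enumerate}
\item[(B1)] The map $\Gamma g\mapsto B(g)$ is a bijection from cosets to balls. The balls $B(g),B(g')$ are adjacent exactly when $\ell(g'g^{-1})=1$. The coset of a ball $B$ of level $\ell$ contains a matrix $A_B=\left(\begin{smallmatrix}1&-c\\0&p^\ell\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}-c&1\\p^\ell&0\end{smallmatrix}\right)$ with $0\leq c<p^\ell$.
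\item[(B2)] For $k\geq1$, $g$ maps each ball of level $\ell(g)+k$ in $B(g)$ onto a ball of level $k$.
\item[(B3)] Put $\beta(g,y)=2k-\ell(g)$, where $k\leq\ell(g)$ is maximal with $B(g)\subseteq[y]_k$. Then $\beta(gg',y)=\beta(g,g'y)+\beta(g',y)$, and if $y,gy\in\QQ$ then
\begin{equation}\label{height}
q(gy)^2\,|g'(y)|=p^{-\beta(g,y)}q(y)^2 .
\end{equation}
\end{enumerate}
In (B3), $p^k$ is the factor which cancels when $g$ is applied to $y$. We write $\ell(w)$, $B(w)$, $\beta(w,y)$ when $g=\phi_w$. The largest entry of the primitive matrix of $\phi_w$ is $(p^{\ell(w)}/r_w)^{1/2}$.

Notice that
\begin{equation}\label{modular}
\phi_{pk}\phi_b=\begin{pmatrix}1&0\\k&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}\in\Gamma .
\end{equation}
Words made of such pairs have $q(\phi_w0)^{-2}=r_w$, so the argument for $s>1/2$ gives $\alpha>1$. Reading any word from the left and pairing each multiple of $p$ with the next letter, we also see that $\ell(w)\leq1+\#\{i:p\nmid a_i\}$. By \eqref{hyp} there is therefore $s'<s$ such that
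\begin{equation}\label{dom}
p^{\ell(w)}\leq p\,r_w^{-s'}\qquad\text{for all }w.
\end{equation}

A \emph{code of level $\ell\geq1$} is a set of words with $\ell(w)=\ell$, in which no word is a proper suffix of another with the same ball. A sequence $\bw=(w_1,\dots,w_n)$ in a code is \emph{admissible} if $\ell(w_n\cdots w_1)=n\ell$. By (B3), its ball $B(\bw)=B(w_n\cdots w_1)$ consists of the $y$ with $\phi_{w_{i-1}\cdots w_1}y\in B(w_i)$ for all $i$, and every sequence for which such a $y$ exists is admissible. An admissible sequence is determined by its concatenation: $w_1$ is the only suffix in the code whose ball contains $B(\bw)$, and we continue by induction.

\section{Main results}\label{sec:main}

\subsection{General bounds}

We use the following estimate, proved later as Corollary \ref{green}. For $\sigma>s$, $\eps>0$ and every ball $B$ of level $k$,
\begin{equation}\label{G}
\sum_{w:\,B(w)\subseteq B}r_w^\sigma\ll_{\sigma,\eps}p^{-(1-\eps)k}.
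\end{equation}
For any $y$, the same bound holds for the sum over words with $\beta(w,y)\geq k$, since these have $B(w)\subseteq[y]_k$.

\begin{thm}\label{upper}
For $\eps>0$ and $0<\delta\leq Q^{-2}$,
\[
N(Q,\delta)-N(Q,0)\ll_\eps Q^2\delta^{1-s-\eps}.
\]
Consequently $\dimH F_t\leq\max\{s+2/t-1,\alpha/t\}$ for all $t\geq2$.
\end{thm}

\begin{proof}
Let $j$ be the largest integer with $p^jQ^2\delta\leq1/(20p)$. The rationals counted are $Q^{-2}$-separated, so if $j\leq0$ the bound follows from \eqref{box}. Suppose $j\geq1$.

Let $x\notin F$ be counted by $N(Q,\delta)$, and take an irrational $\xi\in F$ with $|x-\xi|\leq2\delta$. Suppose $w$ is a prefix of the expansion of $\xi$ with $x\in I_w$. Put $y=\phi_w^{-1}x$ and $\xi'=\phi_w^{-1}\xi$. By \eqref{height},
\begin{equation}\label{descent}
|y-\xi'|\leq8\delta/r_w,\qquad q(y)^2\leq Q^2r_w\,p^{\beta(w,y)}.
\end{equation}
We claim that if $\beta(w,y)<j$ then $x$ also lies in the next cylinder of $\xi$. Write $q=q(y)$, so that $|y-\xi'|<1/(2pq^2)$. Since $x\notin F$ we have $y\geq1/q$. If the claim failed, an endpoint $p/a\neq y$ would lie between $y$ and $\xi'$. Then $p/a\geq1/(2q)$, and so $|y-\xi'|\geq1/(aq)\geq1/(2pq^2)$, a contradiction.

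The point $x$ does not lie in all cylinders of $\xi$, and $\beta$ starts at $0$ and changes by $\pm1$ with each letter. Hence $x=\phi_wy$ for some $w,y$ satisfying \eqref{descent} with $\beta(w,y)=j$. In particular $1\leq q(y)^2\leq r_w/\delta$.

Consider the pairs with $r/2<r_w\leq r$. The possible $y$ are $(\delta/r)$-separated and within $16\delta/r$ of $F$, so there are $O((r/\delta)^{s+\eps})$ of them. By \eqref{G}, each $y$ occurs with $O(r^{-s-\eps}p^{-(1-\eps)j})$ words. Summing over the $O(\log(1/\delta))$ dyadic values of $r$ and renaming $\eps$ proves the counting bound. For the dimension bound, cover $F_t$ by intervals of radius $(Q/2)^{-t}$ about the rationals counted by $N(Q,(Q/2)^{-t})$, with $Q$ dyadic. The case $t=2$ is trivial.
\end{proof}

\subsection{Sharpness of general bounds}

From now on we write $u=1-2/t$, so that the first term of \eqref{BD} is $s-u$.

\subsubsection{Sharpness of the count}\label{sec:chain}

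By the description of $s$ and the pigeonhole principle, there are $R\to\infty$ and integers $\ell=\ell(R)$ such that $R^{s+o(1)}$ words satisfy
\begin{equation}\label{type}
1/(2R)<r_w\leq1/R,\qquad\ell(w)=\ell .
\end{equation}
Put $P=p^\ell$. Along a subsequence $P=R^{\theta+o(1)}$, where $0\leq\theta<s$ by \eqref{dom}. Assume for now that $\theta>0$.

\begin{lem}\label{blocks}
There is an integer $m=R^{s-\theta+o(1)}$ such that for every ball $B$ of level $\ell$ there are a word $v_B$ with $\phi_{v_B}\in\Gamma$ and $m$ words $w$ satisfying \eqref{type} and $B(wv_B)=B$. Moreover $r_{v_B}\geq R^{-O(1)}$ for all $B$, and $r_{v_B}\geq R^{-o(1)}$ for all but a proportion $o(1)$ of them.
\end{lem}

\begin{proof}
By \eqref{G}, each ball equals $B(w)$ for at most $R^{s-\theta+o(1)}$ of the words \eqref{type}. Let $m$ be half the average number, rounded up, and call a ball \emph{rich} if it has at least $m$ words. The rich balls form a proportion $R^{-o(1)}$ of all balls of level $\ell$.

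Take the four maps \eqref{modular} given by two consecutive large values of each of $k$ and $b$. They generate $\mathrm{PSL}_2(\ZZ)$. By Selberg's theorem, their Schreier graphs on the balls of level $\ell$ are expanders \cite[Chapter 4]{L94}. That is, adding to a set of density $x$ its four preimages raises the density by at least $cx(1-x)$, with $c>0$ independent of $\ell$. Starting from the rich balls, we reach density $1-o(1)$ in $o(\log R)$ steps and every ball in $O(\log R)$ steps. Finally, $B(wv)=\phi_v^{-1}B(w)$ when $\phi_v\in\Gamma$.
\end{proof}

Let $\cW_B$ be the set of these $m$ \emph{blocks} $wv_B$. By \eqref{type}, the union of the $\cW_B$ is a code. Given $y_0$, we run the following Markov chain:
\[
W_i\text{ is uniform in }\cW_B\text{ for }B=[y_{i-1}]_\ell,\qquad y_i=\phi_{W_i}y_{i-1}.
\]
We fix $\eps>0$, then fix $R$ large in terms of $\eps$, and then let $n\to\infty$. Put $\delta=R^{-n}$. Constants in exponents $O(\eps)$ do not depend on $R$.

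\begin{lem}\label{good}
Uniformly in $y_0$, the probability of the following event $\cG$ tends to $1$:
\[
\delta^\eps R^{-(j-i)}\leq r_{W_j\cdots W_{i+1}}\leq R^{-(j-i)}\qquad\text{for all }0\leq i<j\leq n.
\]
\end{lem}

\begin{proof}
The upper bound always holds. Call a block \emph{bad} if it has $r_w<4R^{-1-\eps/2}$. Bad blocks form a proportion $o(1)$ of all blocks, and every block has $r_w\geq4R^{-C}$ for a constant $C$. It suffices to show that the number $Z$ of bad blocks used is at most $\eps n/(2C)$ with probability tending to $1$.

Let $K$ be the smaller of $m$ and the reciprocal of the proportion of bad blocks. Give weight $K/(3mP)$ to bad blocks and $1/(3mP)$ to the others, and multiply weights along sequences. Each weight is at most $1/P$, and they sum to at most $1$. Theorem \ref{weights}, proved later, applies to the ball $[y_0]_{n\ell}$ and gives $\EE K^Z\leq3^ne^{o(n)}$. Since $K\to\infty$ with $R$, Markov's inequality finishes the proof.
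\end{proof}

\begin{thm}\label{sharp}
The counting formula \eqref{count} holds.
\end{thm}

\begin{proof}
By Theorem \ref{upper}, we need only the lower bound $2-t(1-s)$ for $t<t_*$. If $\theta=0$, the words \eqref{type} give $R^{s+o(1)}$ rationals $\phi_w(0)$ with $q^2\leq R^{1+o(1)}$. Then $\alpha=2s$ and $t_*=2$, so there is nothing to prove.

Let $\theta>0$. Starting the chain at $y_0=0$, Lemma \ref{good} and \eqref{height} give at least $m^n/4$ rationals in $F$ with $q^2\leq\delta^{\theta-1-O(\eps)}$. Hence
\begin{equation}\label{alpha}
\alpha\geq\frac{2(s-\theta)}{1-\theta},\qquad\text{that is,}\qquad t_*\leq\frac2{1-\theta}.
\end{equation}
So $u<\theta$ when $t<t_*$. Now let $y_0$ be uniform among the rationals in $(0,1)$ with $q(y_0)^2\leq\delta^{u-\theta}$. The word $W_i\cdots W_1$ is a prefix, of length $O_R(n)$, of the expansion of $y_i$. Thus $y_i$ determines $y_0,W_1,\dots,W_i$ up to $O_R(n)$ choices. Together with \eqref{height} this gives, for $i\leq n$ and every $x$,
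\begin{equation}\label{atoms}
\PP(y_i=x)\leq\delta^{\theta-u-O(\eps)}R^{-(s-\theta)i},\qquad
q(y_i)^2\leq\delta^{u-\theta-O(\eps)}R^{(1-\theta)i}\ \text{ on }\cG .
\end{equation}
Taking $i=n$, we find at least $\delta^{u-s+O(\eps)}$ rationals within $\delta$ of $F$ with denominators at most $\delta^{-1/t-O(\eps)}$. For $t'<t$ the left side of \eqref{count} at $t'$ is therefore at least $t'(s-u)$. Let $t\downarrow t'$.
\end{proof}

\subsubsection{Sharpness for large exponents}

Lower bounds for dimension will come from a version of the mass distribution principle.

\begin{lem}\label{mdp}
Let $0<d\leq1$ and $C\geq1$. Suppose that for every $Q_0$ there is a finitely supported probability measure $\nu$ on words such that
\begin{enumerate}
\item[(i)] $\nu\{w:I_w\subseteq I\}\leq C|I|^d$ for every interval $I$;
\item[(ii)] for each $w$ in the support there are $x\in\QQ$ and $Q\geq\max\{q(x),Q_0\}$ with $I_w\subseteq[x-Q^{-t},x+Q^{-t}]$.
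\end{enumerate}
Then $\dimH F_{t'}\geq d$ for all $2\leq t'<t$.
\end{lem}

\begin{proof}
Move the mass of each word to its shortest prefix in the support. This preserves the hypotheses. Choose such measures $\nu_1,\nu_2,\dots$ with $Q_0$ increasing rapidly, and let $\mu$ be the law of the number with expansion $w_1w_2\cdots$, where the $w_k\sim\nu_k$ are independent. A fixed prefix multiplies denominators by at most a constant, so $\mu$ is carried by $F_{t'}$.

A cylinder $I_v$ with $v=w_1\cdots w_k$ has mass at most $(4C)^kr_v^d$. At most two such cylinders contain an endpoint of a given open interval $I$ in their interior. Applying (i) inside these gives
\[
\mu(I)\leq\sum_{k\geq0}2(4C)^{k+1}\min\{|I|,\delta_k\}^d,
\]
where $\delta_k$ is the largest length of a cylinder at stage $k$. Since $\delta_k\to0$ superexponentially, $\mu(I)\ll_\eps|I|^{d-\eps}$.
\end{proof}

\begin{prop}\label{large}
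If $t\geq\max\{t_*,\alpha/(\alpha-1)\}$, then $\dimH F_t=\alpha/t$.
\end{prop}

\begin{proof}
It suffices to apply Lemma \ref{mdp} when $t$ strictly exceeds this maximum, with exponent arbitrarily close to $\alpha/t$. For $\sigma<\alpha/2$ close to $\alpha/2$ we have
\[
\sigma+u(1-\sigma)>s,\qquad d:=\sigma(1-u)\leq2\sigma-1 .
\]
Let $\nu_Q$ be the probability measure proportional to $q(x)^{-2\sigma}$ on the rationals in $F$ with $q(x)\leq Q$. The full series diverges, so $\nu_Q\{q(x)<Q_0\}\to0$ as $Q\to\infty$. Fix a word $w(x)$ with $x=\phi_{w(x)}(0)$. If $v$ is a prefix of $w(x)$ and $x=\phi_vy$, then \eqref{height} gives
\begin{equation}\label{quasi}
\nu_Q(x)\leq\big(r_vp^{\beta(v,y)}\big)^\sigma\nu_Q(y).
\end{equation}

Call $x$ \emph{regular} if $p^{\beta(v,y)}\leq Kr_v^{-u}$ for all such $v$. Choose $0<\lambda<1-\sigma$ with $\sigma+u\lambda>s$. By \eqref{quasi} and \eqref{G}, the irregular points have mass at most
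\[
K^{-\lambda}\sup_y\sum_{j\geq0}p^{(\sigma+\lambda)j}\sum_{v:\,\beta(v,y)=j}r_v^{\sigma+u\lambda}\ll K^{-\lambda}.
\]
Fix $K$ so that this is at most $1/4$, and condition on the regular $x$ with $q(x)\geq Q_0$. For these, regularity and \eqref{height} give $r_{w(x)}\gg q(x)^{-t}$. Spread the mass of $x$ equally over the words $w(x)a$ with $A\leq a<2A$, where $A=\lceil C_1r_{w(x)}q(x)^t\rceil$ and $C_1$ is a large constant. The resulting measure $\nu$ satisfies (ii).

To check (i), fix an interval $I$ and a word $v$, and consider the mass of the words beginning with some $va$ such that $I_{va}\subseteq I$. If there is a point $x$ with $w(x)=v$, it has mass $O(q(x)^{-td})$, spread evenly over a length comparable to $q(x)^{-t}$. It contributes $O(|I\cap I_v|^d)$. By \eqref{quasi} and regularity, the other points contribute
\[
\ll r_v^d\sum_{a:\,I_{va}\subseteq I}a^{-2\sigma}\ll r_v^d\Big(\frac{|I\cap I_v|}{r_v}\Big)^{2\sigma-1}\leq|I\cap I_v|^d .
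\]
We need only sum over those $v$ for which $I_v$ has an endpoint of $I$ in its interior, and there are at most two of each length. The total is $O(|I|^d\log(2/|I|))$ for $|I|\leq1$, so (i) holds with any exponent below $d$. Finally $d\to\alpha/t$ as $\sigma\to\alpha/2$.
\end{proof}

\subsection{The case of large dimension}

For $t<t_*$ it remains to show that the rationals produced by the chain do not cluster. We do this for $p=2$ and $s$ close to $1$. The latter holds as soon as the deleted digits are large enough, because the numbers with digits in $\{2,\dots,M\}$ form a set whose dimension tends to $1$ with $M$, see \cite{MU96,CSL26}.

\begin{thm}\label{main}
There are $s_0<1$ and $\eta>0$ with the following property. If $p=2$ and $s>s_0$, then
\[
\dimH F_t=\max\Big\{s+\frac2t-1,\ \frac\alpha t\Big\}\qquad\text{for all }t\geq2,
\]
and the transition satisfies $2/(1-\eta)\leq t_*\leq7/3$.
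\end{thm}

We need two lemmas. In the rest of this section $p=2$.

\begin{lem}\label{drift}
There is $\eta>0$ such that, among the words in the digits $2,3,\dots$ with $1/(2R)<r_w\leq1/R$, all but $O(R^{1-2\eta})$ satisfy $R^\eta\leq2^{\ell(w)}\leq R^{0.14}$.
\end{lem}

\begin{proof}
Expand a Lebesgue random point. Given $n$ digits, the next digit $a$ satisfies
\[
\PP(a\geq k)=\frac{2+b_n}{k+b_n},\qquad\text{where }b_0=0,\quad b_n=\frac2{a_n+b_{n-1}}\in[0,1].
\]
The probabilities of the digits decrease, and $\PP(a=2)-\PP(a=3)\geq1/10$. So $a$ is odd with probability at most $0.45$. Also $\EE\log a\geq\log2+2\sum_{k\geq3}k^{-2}$, whence $\EE\log(1/r_a)>2.27$. Since $0.45\log2<0.138\times2.27$, there are $\lambda,c>0$ such that
\[
\EE\big(2^{\mathbf 1\{a\text{ odd}\}}r_a^{0.138}\big)^\lambda\leq1-c
\]
uniformly in $b_n$. Hence $\sum_wr_w(2^{\ell(w)}r_w^{0.138})^\lambda<\infty$, which deals with the words having $2^{\ell(w)}>R^{0.14}$.

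For the other inequality, let $\pi$ be the permutation representation of $G$ on $\ell^2(G/\Gamma)$, the square summable functions on the tree. The average of $\pi(\phi_w)$ over $w\in\{2,3\}^2$ has norm less than $1$. Otherwise the group generated by the $\phi_w^{-1}\phi_{w'}$ would have almost invariant vectors, and would preserve a probability measure on the tree together with its boundary $\mathbf P^1(\QQ_2)$. This group contains $x\mapsto x+1$ and $x\mapsto2x/(x+2)$. It is unbounded, so it preserves no non-zero finite measure on the vertices. It contains $\mathrm{PSL}_2(\ZZ)$, so an invariant measure on the boundary would be uniform, and the second map does not preserve the uniform measure.

Put $L_n=\sum_{|w|=n}r_w\pi(\phi_w)$. Mark $k$ pairs of consecutive positions, $D$ apart, and condition on the unmarked digits. The recursion for $b_n$ contracts by $1/2$, and the logarithms of the digit probabilities are uniformly Lipschitz in $b_n$. So if $D$ is large in terms of $k$, the law of the marked pairs is within a factor $2$ of a product law, in which each factor gives mass $\gg1$ to every word in $\{2,3\}^2$. All the operators have non-negative entries, and hence $\|L_n\|\leq8(1-c')^k$ for large $n$, with $c'>0$ absolute. Thus $\|L_n\|\to0$. By submultiplicativity $\|L_n\|\ll e^{-c''n}$, and so
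\[
\sum_{|w|=n,\ 2^{\ell(w)}\leq R^\eta}r_w\ll R^{\eta/2}e^{-c''n}.
\]
For small $\eta$ this deals with the words of length at least $c_1\log R$. If $c_1$ is a small constant there are only $O(R^{0.9})$ shorter words, since $\sum_ar_a^{3/4}<\infty$.
\end{proof}

Give $\mathbf P^1(\QQ_2)$ its uniform probability measure. A function has \emph{level $k$} if it is constant on balls of level $k$. The next lemma is a restricted spectral gap in the sense of Bourgain \cite{B12}. Its proof uses the multiplicity argument of Sarnak and Xue \cite{SX91}.

\begin{lem}\label{gap}
Let $X$ be large, and let $S\subseteq\mathrm{PSL}_2(\ZZ)$ consist of at least $X^{1.505}$ matrices with entries at most $X$ in modulus. There is $k_0=k_0(X)$ such that $T_Sf=|S|^{-1}\sum_{\gamma\in S}f\circ\gamma$ satisfies $\|T_Sf\|_2\leq X^{-1/1000}\|f\|_2$ for all $f$ orthogonal to the functions of level $k_0$.
\end{lem}

\begin{proof}
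Let $G_k$ be the quotient of $\mathrm{PSL}_2(\ZZ)$ by the principal congruence subgroup $\Gamma(2^k)$, with its uniform probability measure. Selberg's theorem \cite{S65} says that the non-zero Laplace spectrum of $\Gamma(2^k)\backslash\mathbb H$ lies in $[3/16,\infty)$. Hence averaging over hyperbolic discs of radius $2\log X+O(1)$, which have area $O(X^2)$, has norm $O(X^{-1/2})$ on functions of mean zero.

Fix a small disc $D\subseteq\mathbb H$ with disjoint translates under $\mathrm{PSL}_2(\ZZ)$. Given $f\geq0$ on $G_k$, apply this bound to the function equal to $f(g)$ on $gD$ and zero elsewhere. The large disc about a point of $gD$ contains $g\gamma D$ for all $\gamma\in S$. So the average $\bar f(g)=|S|^{-1}\sum_{\gamma\in S}f(g\gamma)$ satisfies
\[
\|\bar f\|_2\leq\frac{CX^2}{|S|}\big(X^{-1/2}\|f\|_2+\|f\|_1\big)\leq X^{-0.004}\|f\|_2+X\|f\|_1 .
\]
The same holds for $S^{-1}$. Start with the density of a point mass, whose norm is at most $2^{3k/2}$, and average alternately over $S$ and $S^{-1}$. After an even number $j=400k/\log_2X+O(1)$ of steps, the density has norm at most $3X$.

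Let $V_k$ be the space of functions of level $k$ orthogonal to those of level $k-1$. The group $\mathrm{PGL}_2(\ZZ/2^k)$ has $k+1$ orbits on pairs of balls of level $k$, so it acts irreducibly on each of $V_0,\dots,V_k$. The image of $G_k$ in it has index at most $4$. Hence every irreducible $G_k$-constituent of $V_k$ has dimension $\gg2^k$, and Plancherel's formula gives $\|T_S|_{V_k}\|^j\ll X2^{-k/2}$. So $\|T_S|_{V_k}\|\leq X^{-1/800+o(1)}$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta$ from Lemma \ref{drift}, and let $s$ be sufficiently close to $1$. Then the exponent $\theta$ of Section \ref{sec:chain} lies in $[\eta,0.14]$.

(i) \emph{The transition and the case $t\geq t_*$.} Let $(s-\eta)/(1-\eta)<\sigma<s$, and consider
\[
\sum_wq(\phi_w0)^{-2\sigma}=\sum_w\big(r_w2^{\beta(w,0)}\big)^\sigma .
\]
Group the words by the dyadic size $1/R$ of $r_w$. Those with $2^{\ell(w)}<R^\eta$ contribute $O(R^{1-\eta-\sigma})$. By \eqref{G}, there are $O(R^{s+\eps}2^{-k})$ words with $\ell(w)=\ell$ and $\beta(w,0)=2k-\ell$. Summing over $k\leq\ell$, and over $\ell$ with $2^\ell\geq R^\eta$, the other words contribute $O(R^{s-\sigma-\eta(1-\sigma)+\eps})$. Both bounds are summable. Hence $\alpha\leq2(s-\eta)/(1-\eta)$, that is, $t_*\geq2/(1-\eta)$.

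By \eqref{alpha}, $t_*\leq7/3$ and $\alpha\to2$ as $s\to1$. So $\alpha/(\alpha-1)<t_*$, and Proposition \ref{large} covers all $t\geq t_*$.

Now let $2<t<t_*$. Run the chain as in \eqref{atoms}, with $4\mid n$, and let $W=W_n\cdots W_1$. We claim that for every word $v$,
\begin{equation}\label{prefix}
\PP(\cG\text{ holds and }v\text{ is a prefix of }W)\leq\delta^{-O(\eps)}r_v^{s-u}.
\end{equation}
We may assume $r_v\geq\delta^{1+\eps}$, as otherwise the event is empty.

(ii) \emph{The claim for $r_v\leq\delta^{1-s}$.} The possible values of $y_n$ lie within $\delta$ of $\phi_v(F)$ and are $\delta^{1-u+O(\eps)}$-separated. By \eqref{box} and \eqref{atoms}, the probability is at most
\[
\delta^{s-u-O(\eps)}\max\{1,(r_v\delta^{u-1})^s\}=\delta^{-O(\eps)}\max\{\delta^{s-u},\ r_v^s\delta^{-u(1-s)}\},
\]
which gives \eqref{prefix}.

(iii) \emph{The claim for $r_v>\delta^{1-s}$.} Let $\cG'$ be the event that the inequalities defining $\cG$ hold for $j\leq n/2$. On $\cG'$ we have $q(y_{n/2})\leq Q_1$, where $Q_1^2=\delta^{u-\theta-(1-\theta)/2-O(\eps)}\geq P^{n/2}$. Two such rationals in the same ball of level $n\ell/2$ are at least $P^{n/2}/Q_1^2$ apart in $\RR$, so the ball contains at most $2Q_1^2P^{-n/2}$ of them. By \eqref{atoms},
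\begin{equation}\label{density}
\PP(\cG',\ y_{n/2}\in B)\leq\delta^{-(1-s)/2-O(\eps)}P^{-n/2}\qquad\text{for every }B\text{ of level }n\ell/2.
\end{equation}

Let $\mathcal Pf(y)=\EE(f(y_1)\mid y_0=y)$. By (B2), $\mathcal P$ raises levels by at most $\ell$. Fix a ball $B$ of level $\ell$. The words $w$ with $wv_B\in\cW_B$ have a common ball $B'$, and their lengths have the parity of $\ell$. After changing the sign of a row of $A_{B'}$ if necessary, the matrices $\phi_wA_{B'}^{-1}$ therefore form a set $S\subseteq\mathrm{PSL}_2(\ZZ)$. Their entries are at most $2(2PR)^{1/2}\leq X:=R^{0.5701}$, and $|S|=m\geq R^{0.859}\geq X^{1.505}$. On $B$ we have
\[
\mathcal Pf=(T_Sf)\circ A_{B'}\circ\phi_{v_B}.
\]
By Lemma \ref{gap} and (B2), $\mathcal P$ preserves the orthogonal complement of the functions of level $k_0$, and has norm at most $2R^{-1/2000}$ there.

Let $1\leq k\leq(1-s)n$ and let $B$ be a ball of level $k\ell$. Write $\mathbf 1_B=f_0+f_1$, where $f_0$ is the projection to level $k_0$. Then $\|f_0\|_\infty\ll_RP^{-k}$. The function $\mathcal P^{n/2-k}f_1$ has level $n\ell/2$ and $L^2$ norm at most $\delta^{1/9000}$. With \eqref{density} this gives
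\[
\PP(\cG',\ y_{n-k}\in B)\ll_RP^{-k}+\delta^{1/9000-(1-s)/2-O(\eps)}\ll P^{-k},
\]
because $P^{-k}\geq\delta^{1-s}$ and $s$ is close to $1$. So the probability that $\cG$ holds and the last $k$ blocks take prescribed values is $O_R((mP)^{-k})$.

If $\cG$ holds and the prefix $v$ contains exactly $k$ whole blocks, then $\delta^\eps R^{-k-1}\leq r_v\leq R^{-k}$. In particular $k\leq(1-s)n$. Given $v$, there are $O_R(n^2)$ possibilities for $k$ and these blocks. Since $mP\geq R^{s-\eps}$, we obtain \eqref{prefix}, even with exponent $s$.

(iv) \emph{Conclusion.} Fix $0<d<s-u$. Let $\nu$ be the law of $W$ given $\cG$, and write $\nu[v]$ for the mass of the words beginning with $v$. Choose $v_0$ to maximise $\nu[v]/r_v^d$. The maximum is at least $1$, so \eqref{prefix} gives $r_{v_0}\geq\delta^{O_d(\eps)}$. Condition on the prefix $v_0$ and delete it. By maximality, the new measure $\nu'$ has $\nu'[v]\leq r_v^d$ for all $v$. Its letters are bounded independently of $n$, so this implies (i) of Lemma \ref{mdp} with $C$ independent of $n$.

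Each cylinder in the support of $\nu'$ has length at most $\delta^{1-O_d(\eps)}$. It contains the rational $\phi_{v_0}^{-1}y_n$, whose denominator is at most $\delta^{-1/t-O(\eps)}$. So (ii) holds with exponent $t-O_d(\eps)$. Letting $\eps\to0$ and then $d\to s-u$, we get $\dimH F_{t'}\geq s+2/t-1$ for all $t'<t$. Letting $t\downarrow t'$ and using Theorem \ref{upper} completes the proof.
\end{proof}

Since \eqref{count} needs no restriction on $s$ beyond \eqref{hyp}, it is natural to ask the following.

\begin{ques}
Does \eqref{BD} hold for all $p$ and $\cA$ satisfying \eqref{hyp}?
\end{ques}

\section{Non-concentration in $p$-adic balls}\label{sec:padic}

It remains to prove \eqref{G} and the estimate used in Lemma \ref{good}. We first compute the $p$-adic entropy of an ergodic process of words. This is a counterpart of theorems over $\RR$ of Hochman and Solomyak \cite{HS17} and Jordan and Rapaport \cite{JR21}, and the proof adapts the multiscale entropy method of Hochman \cite{H14}. We then deduce a bound for every ball, analogous to the Frostman bounds of Shmerkin \cite{S19}, by a variational argument like that of Ledrappier and Walters \cite{LW77}.

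Let $p$ again be any prime. Fix a code $\cW$ of level $\ell$, put $P=p^\ell$, and write $\ba y_k=[y]_{k\ell}$. We use $H$ for Shannon entropy and $I$ for mutual information. Let $(W_i)_{i\in\ZZ}$ be a stationary process in $\cW$ whose finite segments $W_i^j=(W_i,\dots,W_j)$ are admissible. Assume that $\EE\log(1/r_{W_1})<\infty$. Since $\sum_wr_w<\infty$, this implies $H(W_1)<\infty$.

Let $y_n$ be the point of $\mathbf P^1(\QQ_p)$ with $\ba{y_n}_k=B(W_{n+1}^{n+k})$ for all $k$, so that $y_n=\phi_{W_n}y_{n-1}$. Given $W_1^n$, the balls $\ba{y_0}_{n+k}$ and $\ba{y_n}_k$ determine each other. Hence $H(W_1^n\mid\ba{y_0}_n)$ is subadditive, and the limits
\[
h=\lim\tfrac1nH(W_1^n),\qquad f=\lim\tfrac1nH(W_1^n\mid\ba{y_0}_n),\qquad\kappa=\lim\tfrac1nH(\ba{y_0}_n)=h-f
\]
exist.

\begin{thm}\label{entropy}
If the process is ergodic, then $\kappa=\min\{h,\log P\}$.
\end{thm}

\begin{proof}
Clearly $\kappa\leq\min\{h,\log P\}$. Suppose for a contradiction that $f>0$ and $\kappa<\log P$. For large $n$ put
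\[
B=\ba{y_0}_n,\qquad z=y_n,\qquad w=W_n\cdots W_1,\qquad\gamma=A_B\phi_w^{-1}\in\Gamma,
\]
so that $\gamma z=A_By_0$. Let $L=Mn$, where $M$ is a large integer chosen in (i). By stationarity $I(W_1^n;z)\leq H(W_1^n)-nh=o(n)$. Given $B$, the balls $\ba{\gamma z}_L$ and $\ba{y_0}_{n+L}$ determine each other. Therefore
\begin{equation}\label{three}
H(\ba z_L),\quad H(\ba z_L\mid W_1^n),\quad H(\ba{\gamma z}_L\mid B)\quad\text{all equal }\kappa L+o(n).
\end{equation}

(i) \emph{The map $\gamma$ moves $z$.} We show that
\begin{equation}\label{moves}
H(\ba{\gamma z}_L\mid B,z)\geq fn-o(n).
\end{equation}
Since $H(W_1^n\mid B,z)\geq fn-o(n)$, it suffices to prove $H(W_1^n\mid B,z,\ba{\gamma z}_L)=o(n)$. By the ergodic theorem, outside an event of probability $o(1)$ the word $w$ has length $O(n)$ and letters at most $e^{o(n)}$, and $\gamma$ has entries at most $e^{O(n)}$. The exceptional event contributes $o(n)$ to the entropy because $H(W_1)<\infty$. So we need to show that only $e^{o(n)}$ of the remaining words are compatible with given $B$, $z$ and $\ba{\gamma z}_L$.

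Fix two compatible words, with matrices $\gamma_0\neq\gamma_1$, and let $\gamma\neq\gamma_0$ come from any other. The fixed points of $\gamma_0^{-1}\gamma_1$ and of $\gamma_0^{-1}\gamma$ are the zeros of two non-zero integer binary quadratic forms. Both forms vanish at $z$ modulo $P^L$, so $P^L$ divides their resultant. The resultant is at most $e^{O(n)}$ in modulus, so it is zero if $M$ is large. Thus $\gamma\zeta=\gamma_0\zeta$ for one of the at most two complex fixed points $\zeta$ of $\gamma_0^{-1}\gamma_1$. A non-real $\zeta$ has stabiliser of order at most $3$ in $\Gamma$. It remains to count words $w=a_1\cdots a_k$ with $\phi_w^{-1}\zeta=\xi$, for given $\zeta,\xi\in\RR\cup\{\infty\}$.

Put $x_0=\zeta$ and $x_j=p/x_{j-1}-a_j$, so that $x_k=\xi$. Let $i$ be the first index with $x_i\notin(0,1)$, or $k+1$ if there is none. The letters before $a_i$ are the digits of $\zeta$. Identifying $\pm\infty$, we have in turn $x_{i+1}\in[-\infty,0]$, $x_{i+2}\in[-\infty,-p]$, $x_{i+3}\in(-\infty,-p]$, and $x_j\in(-\infty,-p)$ for $j\geq i+4$. So $-a_j-1<x_j<-a_j$ for $j\geq i+5$, and these letters can be read backwards from $\xi$. The word is determined by $k$, $i$ and five letters, which leaves $e^{o(n)}$ choices. This proves \eqref{moves}.

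(ii) \emph{Linearisation.} Fix a large integer $j$. For $j\leq k<L$, let $\cF_k$ be the finite $\sigma$-algebra generated by $B$, $\gamma\bmod P^j$, $\ba z_k$ and $\ba{\gamma z}_k$. On each ball use whichever of the coordinates $x$, $1/x$ places it in $\ZZ_p$. On an atom of $\cF_k$, choose centres $z_*$ of $\ba z_k$ and $z_*'$ of $\ba{\gamma z}_k$, and define elements of $\ZZ/P^j$ by
\[
U=\frac{\gamma z_*-z_*'}{P^k},\qquad V=\frac{\gamma z-\gamma z_*}{P^k}.
\]
In these coordinates $\gamma z-\gamma z_*=\pm(z-z_*)/((cz+d)(cz_*+d))$, where the denominators are units. So $V=\lambda(z-z_*)/P^k$ for a unit $\lambda$ which is constant on the atom. Thus, on the atom, $U$ is determined by $W_1^n$, while $V$ labels $\ba z_{k+j}$ and $U+V$ labels $\ba{\gamma z}_{k+j}$. It follows that
\begin{align*}
H(V\mid\cF_k)&\leq H(\ba z_{k+j}\mid\ba z_k),\\
H(U+V\mid\cF_k)&\leq H(\ba{\gamma z}_{k+j}\mid\ba{\gamma z}_k,B),\\
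H(V\mid U,\cF_k)&\geq H(\ba z_{k+j}\mid\ba z_k,W_1^n).
\end{align*}
By telescoping and \eqref{three}, each right side sums over $k$ to $j\kappa L+o(n)$. Hence
\begin{equation}\label{sums}
\sum_kH(V\mid\cF_k)\leq j\kappa L+o(n),\qquad\sum_k\big(I(U;V\mid\cF_k)+I(U;U+V\mid\cF_k)\big)=o(n).
\end{equation}
By the chain rule and \eqref{moves}, we also have
\[
\sum_kH(U\bmod P\mid\cF_k)\geq\sum_kH(\ba{\gamma z}_{k+1}\mid\cF_k,z)\geq fn-o(n).
\]

Choose $k$ uniformly and then an atom at random. With probability at least $c=f/(4M\log P)$, the conditional law on the atom has $H(U\bmod P)\geq f/(2M)$ and $I(U;V)+I(U;U+V)=o(1)$. If both mutual informations were zero, the law of $V$ would be invariant under the difference of any two values of $U$. One such difference is not divisible by $P$, so we would have $H(V)>(j-1)\log P$. By compactness of the set of laws on $(\ZZ/P^j)^2$, this conclusion persists for large $n$. So if $E_k$ is the union of the atoms on which $H(V)>(j-1)\log P$, the average of $\PP(E_k)$ is at least $c$. Note that $c$ does not depend on $j$.

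(iii) \emph{Entropy on the other atoms.} Let $H_\omega$ and $\EE_\omega$ refer to the conditional law given the past $(W_i)_{i\leq0}=\omega$. We claim that
\[
\eps_j:=\EE\big(\kappa-\tfrac1jH_\omega(\ba{y_0}_j)\big)_+\to0\qquad(j\to\infty).
\]
We have $H_\omega(\ba{y_0}_j)=H_\omega(W_1^j)-H_\omega(W_1^j\mid\ba{y_0}_j)$. By the chain rule and the ergodic theorem, $H_\omega(W_1^j)/j\to h$ in $L^1$. Fix $b$, and let $\iota_i=-\log\PP(W_{i+1}^{i+b}\mid\ba{y_i}_b)$, computed in the stationary law. Cut $W_1^j$ into segments of length $b$, apply Gibbs' inequality to each, and average over the $b$ ways of cutting. This gives
\[
H_\omega(W_1^j\mid\ba{y_0}_j)\leq\frac1b\sum_{i=0}^{j-b}\EE_\omega\iota_i
\]
up to an error of $L^1$ norm $O_b(1)$. The right side divided by $j$ tends in $L^1$ to $H(W_1^b\mid\ba{y_0}_b)/b$. Letting $b\to\infty$ proves the claim.

The sequence $(W_i)_{i\leq n+k}$ determines the atom of $\cF_k$, and given this sequence $V$ labels $\ba{y_{n+k}}_j$. By concavity of entropy and stationarity,
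\[
H(V\mid\cF_k)\geq\PP(E_k)(j-1)\log P+(1-\PP(E_k))j\kappa-j\eps_j .
\]
Averaging over $k$ and using \eqref{sums}, we obtain $c\big((j-1)\log P-j\kappa\big)\leq j\eps_j$. This is false for large $j$.
\end{proof}

\begin{thm}\label{weights}
Let $\rho$ be a positive function on admissible sequences in $\cW$ with $\rho(w_1^{n+k})\leq\rho(w_1^n)\rho(w_{n+1}^{n+k})$. Suppose that $\sum_{w\in\cW}\rho(w)r_w^{-\lambda}<\infty$ for some $\lambda>0$, and that for some $C$ and all $n$ the admissible sequences of length $n$ satisfy
\[
\sum_{\bw}\rho(\bw)\leq C,\qquad\rho(\bw)\leq CP^{-n}.
\]
Then $\sum_{B(\bw)=B}\rho(\bw)\leq e^{o(n)}P^{-n}$, uniformly over balls $B$ of level $n\ell$.
\end{thm}

\begin{proof}
Suppose instead that for some $\tau<\log P$ and infinitely many $n$, a finite set of sequences with a common ball has weight at least $e^{-\tau n}$. For a random admissible sequence $\bw$ with law $\nu$, put
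\[
\Psi(\nu)=-D(\nu\,\|\,\rho)-H(B(\bw)),
\]
where $D$ is relative entropy. This is upper semicontinuous and at most $\log C$. When the entropy of $\nu$ is finite it equals $H(\bw\mid B(\bw))+\EE\log\rho(\bw)$. So on finitely supported laws it is concave, and subadditive under cutting $\bw$ into segments.

Let $\nu_n$ be proportional to $\rho$ on our finite set, so that $\Psi(\nu_n)\geq-\tau n$. Let $\nu_{n,k}$ be the average of the laws of its segments of length $k$. Subadditivity and concavity give $\Psi(\nu_{n,k})\geq-\tau k-o(1)$ as $n\to\infty$. These laws have bounded relative entropy with respect to a finite measure, so they are tight. A diagonal limit is a stationary admissible process whose law on segments of length $k$ has $\Psi\geq-\tau k$ for every $k$. The case $k=1$ and the moment hypothesis give $\EE\log(1/r_{W_1})<\infty$. Therefore
\[
h-\kappa-\chi\geq-\tau,\qquad\text{where }\chi=\lim-\tfrac1k\EE\log\rho(W_1^k).
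\]

Under the ergodic decomposition, $h$ and $\chi$ are the averages of their values on the components. By concavity $\kappa$ is at least the average of its values. So the inequality holds for some ergodic component. For this component the hypotheses on $\rho$ give $h\leq\chi$ and $\log P\leq\chi$. By Theorem \ref{entropy},
\[
h-\kappa-\chi=\max\{-\chi,\ h-\chi-\log P\}\leq-\log P<-\tau,
\]
a contradiction.
\end{proof}

\begin{cor}\label{green}
The estimate \eqref{G} holds.
\end{cor}

\begin{proof}
Let $\cW$ consist of the words with $\ell(w)=1$ which have no proper suffix with the same ball. This is a code. Put $\rho(\bw)=r_{w_n\cdots w_1}^\sigma$. The hypotheses of Theorem \ref{weights} follow from $\sigma>s$, from \eqref{dom}, and from the fact that admissible sequences are determined by their concatenations.

Let $B$ have level $k$ and suppose $B(w)\subseteq B$. By (B1), the balls of the successive suffixes of $w$ trace a path in the tree from the root to $B(w)$. This path passes through $B$ and all its ancestors. Cutting at the first visit to each of them gives $w=vw_k\cdots w_1$, where $\bw=(w_1,\dots,w_k)$ is admissible in $\cW$ and $B(\bw)=B$. Hence
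\[
\sum_{w:\,B(w)\subseteq B}r_w^\sigma\leq\Big(\sum_vr_v^\sigma\Big)\sum_{B(\bw)=B}\rho(\bw)\ll_{\sigma,\eps}p^{-(1-\eps)k}.\qedhere
\]
\end{proof}

\end{document}
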